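\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{{\bf b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\rcd}{{\rm RCD}(k,\infty)}
\newcommand{\Test}{{\rm TestF}}
\newcommand{\Lbs}{{\rm Lip}_{\rm bs}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\HH}{\mathcal H}
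\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title{\Large\bf A short proof of the characterizations of monotone vector fields on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han's characterizations of $K$-convex functions and $K$-monotone vector fields on $\rcd$ spaces. The main step is a second order differentiation formula along Wasserstein geodesics, obtained by applying the resolvent of the Laplacian to the density and to the Kantorovich potential. The proof needs no change of reference measure and no dimension bound, and it removes several hypotheses of the original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Convexity along Wasserstein geodesics connects differential inequalities with the contraction of flows (see \cite{AGS-G,V-O}). The basic example is the potential energy $U(\mu)=\int u\,\d\mu$. For a smooth function $u$ on $\R^n$, the bound $\Hess_u\geq K$, the $K$-convexity of $U$, the $K$-monotonicity of $\nabla u$ and the contraction of the flow of $-\nabla u$ are all equivalent. On a metric measure space with Riemannian Ricci curvature bounded from below, the gradient, the Hessian and the flow are defined only almost everywhere. Han \cite{Han} showed that the equivalence holds in this setting too.

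\bigskip

The aim of this paper is a simpler proof of his result, which we state in the following form. The definitions are given in Section \ref{sec:prel} and Section \ref{sec:conv}.

\begin{theorem}\label{th:main}
Let $M=(X,\d,\mm)$ be an $\rcd$ space, $K\in\R$ and $\bb\in L^2_\loc(TM)$. Consider the following properties.
\begin{itemize}
\item[1)] $\nabla\bb:(v\otimes v)\geq K|v|^2$ $\mm$-a.e., for every $v\in L^2(TM)$.
\item[2)] $\bb=\nabla u$, and $u$ is weakly $K$-convex.
\item[3)] $\bb$ is $K$-monotone.
\item[4)] Any two solutions of the continuity equation with velocity $-\bb$ satisfy
\[
W_2(\mu_t,\nu_t)\leq e^{-Kt}W_2(\mu_0,\nu_0),\qquad t>0.
\]
\item[5)] The regular Lagrangian flow $(F_t)$ of $-\bb$ has a unique continuous representative, and this representative satisfies
\[
\d(F_t(x),F_t(y))\leq e^{-Kt}\d(x,y),\qquad x,y\in X,\ t>0.
\]
\item[6)] For $f\in W^{1,2}$ and $t>0$ we have $f\circ F_t\in W^{1,2}$ and
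\[
|\nabla(f\circ F_t)|\leq e^{-Kt}|\nabla f|\circ F_t\qquad\mm\text{-a.e.}
\]
\end{itemize}
If $\bb\in W^{1,2}_{C,\loc}(TM)$, then $1)\Leftrightarrow3)$. If $\bb$ is a gradient, then $2)\Leftrightarrow3)$. If $-\bb$ has a regular Lagrangian flow, then $3)$, $4)$, $5)$, $6)$ are equivalent.
\end{theorem}

For $\bb=\nabla u$, property 1) reads $\Hess_u\geq K$, and we obtain \cite[Theorem 1.2]{Han}, that is, Theorems 3.13 and 3.16 of that paper. The last assertion is \cite[Theorem 3.18]{Han}.

\bigskip

The delicate point is the passage between the Hessian and geodesics, for which two methods are known. The first changes the reference measure. One proves a Bochner inequality for $e^{-nu}\mm$, deduces the convexity of the weighted entropy from the theorem of Ambrosio--Gigli--Savar\'e \cite{AGS-B}, and lets $n\to\infty$. It is used by Ketterer \cite{K-O}, by Gigli--Ketterer--Kuwada--Ohta \cite{GKKO}, by Han, and recently in \cite{OAI}; see also \cite{S-G,BG}. It applies only to gradients, and it requires approximation arguments in the domain of the weighted Laplacian. The second method is the second order differentiation formula of Gigli--Tamanini \cite{GT}. Their proof uses entropic interpolations and the Li--Yau inequality, and so needs finite dimension.

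We prove such a formula directly on $\rcd$ spaces. Let $(\mu_t)=(\rho_t\mm)$ be a geodesic with bounded densities and supports, and let $\nabla\phi_t$ be its velocity. Put
\[
I_\bb(t):=\int\la\bb,\nabla\phi_t\ra\,\d\mu_t .
\]
Theorem \ref{th:formula} states that
\begin{equation}\label{eq:intro}
I_\bb'(t)=\int\nabla\bb:(\nabla\phi_t\otimes\nabla\phi_t)\,\d\mu_t\qquad\text{for a.e. }t.
\end{equation}
Since 2) and 3) both say that $I_\bb(t)-KtW_2^2(\mu_0,\mu_1)$ is nondecreasing, this links 1), 2) and 3).

To prove \eqref{eq:intro}, we apply $(1-\eps\Delta)^{-1}$ to $\rho_t$ and $\phi_t$. By Bochner's inequality the new potential is still a subsolution of the Hamilton--Jacobi equation, up to $O(\eps)$. It is also optimal in the Kantorovich problem, up to $O(\eps)$. This duality gap controls all the errors made in the geodesic equations.

The plan of approximating a geodesic by regular curves with vanishing acceleration comes from \cite{GT}. Deriving estimates from a duality gap is an idea of Brenier \cite{Br}, developed in \cite{San}. The first half of Lemma \ref{lem:errors} is a commutator estimate in the spirit of Ambrosio--Trevisan \cite{AT}, and the second half uses Moser's logarithmic test function. The equivalence $2)\Leftrightarrow3)$ and the implication $5)\Rightarrow6)$ are proved essentially as in \cite{Han}. Differentiating $W_2^2$ through a fixed pair of potentials is a standard device (cf. \cite{AGS-G,GH}), and the argument for $6)\Rightarrow5)$ is taken from \cite{G-S}.

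\bigskip

In comparison with \cite{Han}, the gains are the following.
\begin{itemize}
\item[a)] All the calculus takes place on the given space. We use neither weighted Laplacians nor the implication from Bochner's inequality to the ${\rm RCD}$ condition.
\item[b)] The equivalence of 3)--6) takes about one page. It uses no gradient flow theory for $U$, no stability of Kantorovich potentials, and no Hamilton--Jacobi interpolation along the flow.
\item[c)] The function $u$ need not be locally bounded, lower semicontinuous, or bounded below by a quadratic function. Uniqueness of the flow is not assumed.
\item[d)] We obtain \eqref{eq:intro}, and $1)\Leftrightarrow3)$ for fields which are not gradients, without a dimension bound. Both questions are left open in \cite[Remarks 3.17 and 3.19]{Han}.
\end{itemize}

Section \ref{sec:prel} lists the standard results that we quote. Section \ref{sec:main} contains the proofs of \eqref{eq:intro} and Theorem \ref{th:main}. Section \ref{sec:app} gives an application to distributional Hessians.

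\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure spaces and optimal transport}

Throughout, $M=(X,\d,\mm)$ is an $\rcd$ space \cite{AGS-M,AGMR}. In particular $(X,\d)$ is complete, separable and geodesic, and $\mm$ is finite on bounded sets; we take $\supp\mm=X$. After lowering $k$ we may assume $k\leq0$. The subscript ``loc'' refers to bounded sets, and $\Lbs$ is the space of Lipschitz functions with bounded support.

We call a probability measure \emph{regular} if it has bounded density and bounded support. A family is \emph{uniformly regular} if the densities have a common bound and the supports lie in a common ball. If a uniformly regular sequence $(\mu_n)$ converges weakly to $\mu$, then
\begin{equation}\label{eq:weak}
W_2(\mu_n,\mu)\to0\qquad\text{and}\qquad\int g\,\d\mu_n\to\int g\,\d\mu\quad\text{for all }g\in L^1_\loc .
\end{equation}
The second limit follows by approximating $g$ in $L^1$, on the ball, by bounded continuous functions.

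If $\varphi,\bar\varphi$ are bounded Lipschitz functions with $\varphi(x)+\bar\varphi(y)\leq\frac12\d^2(x,y)$, then
\begin{equation}\label{eq:dual}
\int\varphi\,\d\mu+\int\bar\varphi\,\d\nu\leq\frac12W_2^2(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal P_2(X).
\end{equation}
When equality holds we call $(\varphi,\bar\varphi)$ a \emph{Kantorovich pair} for $(\mu,\nu)$. For regular $\mu,\nu$, the metric Brenier theorem \cite{AGS-C,GRS} shows that $\nabla\varphi$ is uniquely determined $\mu$-a.e.\ and $\nabla\bar\varphi$ is uniquely determined $\nu$-a.e. They agree there with the gradients of a $c$-concave Kantorovich potential and of its $c$-transform.

We write $Q_tf(x)=\inf_y\big(f(y)+\frac1{2t}\d^2(x,y)\big)$ and $Q_0f=f$. For regular $\mu,\nu$ there is a Kantorovich pair of the form $(-\phi_0,Q_1\phi_0)$ with $0\leq\phi_0\in\Lbs$. Indeed, take a $c$-concave potential $\varphi$ and put $f(x)=\sup_{y\in\supp\nu}\big(\varphi^c(y)-\frac12\d^2(x,y)\big)$. Then $f$ is Lipschitz on bounded sets, tends to $-\infty$ at infinity, and $(-f,Q_1f)$ is optimal. It suffices to take $\phi_0=(f+C)^+$, with $C$ so large that $f+C\geq0$ on $\supp\mu$.

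\subsection{Sobolev calculus and the resolvent}

We use the Sobolev space $W^{1,2}$ of \cite{AGS-C} and the tangent module $L^2(TM)$ of \cite{G-N}, and we abbreviate $\bb(f):=\la\bb,\nabla f\ra$. We write $\bb=\nabla u$ if $u\in L^1_\loc$ and the truncations of $u$ at the levels $\pm n$ belong to $W^{1,2}_\loc$, with gradients $1_{\{|u|<n\}}\bb$. This includes every $u\in W^{1,2}_\loc$.

\begin{proposition}[Heat flow, \cite{AGS-M,AGMR}]\label{prop:heat}
The heat flow $(\HH_a)_{a\geq0}$ is a symmetric, mass preserving Markov semigroup with the following properties.
\begin{itemize}
\item[i)] $\Lip(\HH_af)\leq e^{-ka}\Lip(f)$ and $\Lip(\HH_af)\leq C_k(1+a^{-1/2})\|f\|_{L^\infty}$.
\item[ii)] For regular $\mu,\nu$ there is a constant $C$ such that
\begin{equation}\label{eq:evi}
W_2^2(\HH_a\mu,\nu)\leq W_2^2(\mu,\nu)+Ca,\qquad0\leq a\leq1.
\end{equation}
\end{itemize}
Moreover, every $f\in W^{1,2}$ with $|\nabla f|\leq L$ has an $L$-Lipschitz representative (Sobolev-to-Lipschitz property).
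\end{proposition}

Here \eqref{eq:evi} is obtained by integrating the evolution variational inequality
\[
\frac{\d}{\d a}\frac12W_2^2(\HH_a\mu,\nu)+\frac k2W_2^2(\HH_a\mu,\nu)\leq\Ent(\nu)-\Ent(\HH_a\mu),
\]
since $\Ent(\HH_a\mu)\geq\Ent(\HH_1\mu)>-\infty$ for $a\leq1$.

For $0<\eps\leq1$ with $2|k|\eps\leq1$, consider the resolvent
\[
R=R_\eps:=(1-\eps\Delta)^{-1}=\int_0^\infty e^{-a}\HH_{\eps a}\,\d a .
\]
It is symmetric, preserves positivity and mass, and is a contraction on every $L^p$. As $\eps\to0$ it converges strongly to the identity on $L^1$ and on $W^{1,2}$. By Proposition \ref{prop:heat}, $\Lip(Rf)\leq2\Lip(f)$, and $Rf$ is Lipschitz whenever $f$ is bounded. The equation $Rf-\eps\Delta Rf=f$ gives
\begin{equation}\label{eq:res-bound}
\eps\|\nabla Rf\|_{L^2}^2+\eps^2\|\Delta Rf\|_{L^2}^2\leq\|f\|_{L^2}^2
\end{equation}
and
\begin{equation}\label{eq:res}
\int\big(g\,Rf+\eps\la\nabla g,\nabla Rf\ra\big)\,\d\mm=\int gf\,\d\mm,\qquad f\in L^2,\ g\in W^{1,2}.
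\end{equation}
If $f\in L^1\cap L^\infty$, then by conservation of mass we may add a constant to $g$ in \eqref{eq:res}.

The space $\Test$ consists of the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}\cap L^\infty$. It contains $R(\Lbs)$, and so is dense in $W^{1,2}$.

\begin{proposition}[Bochner inequality, {\cite[Section 3]{Sav}}, \cite{G-N}]\label{prop:bochner}
If $f,g\in\Test$, then $\la\nabla f,\nabla g\ra\in W^{1,2}$. For $0\leq\zeta\in W^{1,2}\cap L^\infty$, the symmetric bilinear form
\[
B_\zeta(f,g):=-\frac12\int\Big[\big\la\nabla\zeta,\nabla\la\nabla f,\nabla g\ra\big\ra+\zeta\big(\la\nabla f,\nabla\Delta g\ra+\la\nabla g,\nabla\Delta f\ra+2k\la\nabla f,\nabla g\ra\big)\Big]\d\mm
\]
satisfies
\begin{equation}\label{eq:bochner}
0\leq B_\zeta(f,f)\leq\|\zeta\|_{L^\infty}\big(\|\Delta f\|_{L^2}^2-k\|\nabla f\|_{L^2}^2\big).
\end{equation}
\end{proposition}

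In other words, ${\bf\Gamma}_2(f)-k|\nabla f|^2\mm$ is a nonnegative measure, and the last bracket bounds its mass.

A field $\bb\in L^2_\loc(TM)$ belongs to $W^{1,2}_{C,\loc}(TM)$ if there is a locally square integrable tensor $\nabla\bb$ such that
\[
\int h\,\nabla\bb:(\nabla f\otimes\nabla g)\,\d\mm=-\int\big(\bb(g)\dive(h\nabla f)+h\,\Hess_g(\bb,\nabla f)\big)\,\d\mm
\]
for all $f,g\in\Test$ and $h\in\Lbs$. The condition $u\in W^{2,2}_\loc$ means that $\nabla u$ belongs to this space, and then $\Hess_u=\nabla\nabla u$. We only need the case $f=g$, which reads
\begin{equation}\label{eq:cov}
\int h\,\nabla\bb:(\nabla f\otimes\nabla f)\,\d\mm=D_\bb(f;h):=-\int\Big(\bb(f)\dive(h\nabla f)+\frac h2\,\bb(|\nabla f|^2)\Big)\d\mm .
\end{equation}
Note that $D_\bb(f;h)$ makes sense for every $\bb\in L^2_\loc(TM)$.

\begin{remark}
In \cite{G-N,Han} the weight $h$ is a test function. The identity is stable under uniformly bounded $W^{1,2}$-approximation of $h$, so this makes no difference when $\bb$ and $\nabla\bb$ are square integrable. In the local case $h$ has to have bounded support, and the test cut-off functions used in \cite[Section 2.2]{Han} give the same conclusion. With Lipschitz weights we do not need such cut-off functions.
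\end{remark}

\subsection{Geodesics and the continuity equation}

The next proposition collects the first order theory of geodesics. See \cite{AGS-M,RS,GRS} for uniqueness and density bounds, \cite{AGS-C,V-O} for ii) and iii), and \cite[Section 5]{G-S}, \cite[Section 5]{GH} for iv) and the continuity in i).

\begin{proposition}[Regular geodesics]\label{prop:geo}
Two regular measures $\mu_0,\mu_1$ are joined by a unique $W_2$-geodesic $(\mu_t)$. It has the form $\mu_t=(e_t)_\sharp\pi$, where $\pi$ is a probability measure on the geodesics of $X$ and $e_t(\gamma)=\gamma_t$. Let $(-\phi_0,Q_1\phi_0)$ be a Kantorovich pair with $0\leq\phi_0\in\Lbs$, and put $\phi_t=Q_t\phi_0$ and $W=W_2(\mu_0,\mu_1)$.
\begin{itemize}
\item[i)] We have $\mu_t=\rho_t\mm$, and $t\mapsto\rho_t$ is continuous in $L^1$. The densities are bounded in terms of $k$, $\|\rho_0\|_{L^\infty}$, $\|\rho_1\|_{L^\infty}$ and the diameter of $\supp\mu_0\cup\supp\mu_1$.
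\item[ii)] The map $(t,x)\mapsto\phi_t(x)$ is Lipschitz, $0\leq\phi_t\leq\phi_0$, and $\partial_t\phi_t+\frac12|\nabla\phi_t|^2\leq0$ a.e.
\item[iii)] For $0\leq s<t\leq1$, $\big(-(t-s)\phi_s,(t-s)\phi_t\big)$ is a Kantorovich pair for $(\mu_s,\mu_t)$.
\item[iv)] We have $\int|\nabla\phi_t|^2\,\d\mu_t=W^2$. For $f\in W^{1,2}$, the function $t\mapsto\int f\,\d\mu_t$ is $C^1$ with derivative $\int\la\nabla f,\nabla\phi_t\ra\,\d\mu_t$.
\end{itemize}
\end{proposition}

We call $(\mu_t)$ a \emph{regular geodesic} with potentials $(\phi_t)$. For $\bb\in L^2_\loc(TM)$ the function
\[
I_\bb(t):=\int\bb(\phi_t)\,\d\mu_t
\]
is continuous on $[0,1]$, because in $L^2(TM)$ the curve $t\mapsto\rho_t\bb$ is strongly continuous and $t\mapsto\nabla\phi_t$ is weakly continuous.

\begin{definition}
Let $v\in L^2_\loc(TM)$. A \emph{solution of the continuity equation} with velocity $v$ is a weakly continuous curve $(\mu_t)_{t\geq0}\subset\mathcal P_2(X)$ with the following properties. For each $T$ we have $\mu_t\leq C_T\mm$ on $[0,T]$ and $\int_0^T\!\int|v|^2\,\d\mu_t\,\d t<\infty$. Moreover
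\[
\int f\,\d\mu_t=\int f\,\d\mu_0+\int_0^t\!\!\int v(f)\,\d\mu_s\,\d s,\qquad f\in\Lbs,\ t\geq0.
\]
A \emph{regular Lagrangian flow} of $v$ is a measurable map $(t,x)\mapsto F_t(x)$, continuous in $t\geq0$, with $F_0={\rm id}$ and $(F_t)_\sharp\mm\leq C_T\mm$ for $t\leq T$. It is required that for each $f\in\Lbs$ and $\mm$-a.e.\ $x$, the curve $\gamma_t=F_t(x)$ satisfies
\begin{equation}\label{eq:ode}
f(\gamma_t)=f(\gamma_0)+\int_0^tv(f)(\gamma_s)\,\d s\qquad\text{for all }t.
\end{equation}
Both notions are defined in the same way on a bounded time interval.
\end{definition}

By \cite{GH}, solutions are locally absolutely continuous for $W_2$.

\begin{proposition}[Ambrosio--Trevisan {\cite[Sections 7--9]{AT}}]\label{prop:AT}
\
\begin{itemize}
\item[i)] A solution of the continuity equation on $[0,T]$ has the form $\mu_t=(e_t)_\sharp\eta$, where $\eta$ is a probability measure on $C([0,T],X)$ such that, for each $f\in\Lbs$, \eqref{eq:ode} holds for $\eta$-a.e.\ $\gamma$.
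\item[ii)] If $f\in\Test$, then $\nabla f$ has a regular Lagrangian flow $(G_t)$ on $[0,1]$. For $\mm$-a.e.\ $x$, the curve $t\mapsto G_t(x)$ is absolutely continuous with speed $|\nabla f|(G_t(x))$.
\end{itemize}
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{Second order differentiation along geodesics}

Fix a regular geodesic $(\mu_\tau)=(\rho_\tau\mm)$ with potentials $(\phi_\tau)$, and fix $0<s<t<1$. In this subsection $\iint$ is the integral over $(s,t)\times X$ with respect to $\d\tau\,\d\mm$, and constants $C$ do not depend on $\eps$ or $\tau$. We usually omit the subscript $\tau$. Put
\[
\psi:=R_\eps\phi\in\Test,\qquad r:=R_\eps\rho .
\]
Then $r$ is a Lipschitz probability density, $r\leq C$, and $|\nabla\psi|\leq L$ for some $L$ independent of $\eps$ and $\tau$. As $\eps\to0$,
\begin{equation}\label{eq:conv}
r\to\rho\ \text{ in }L^1,\qquad\nabla\psi\to\nabla\phi\ \text{ in }L^2(TM),\qquad\text{for every }\tau.
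\end{equation}
By \eqref{eq:res-bound} and Proposition \ref{prop:geo}, the curves $\tau\mapsto\psi\in W^{1,2}$ and $\tau\mapsto r\in L^2$ are Lipschitz, and for a.e.\ $\tau$
\begin{equation}\label{eq:time}
\partial_\tau\psi=R\,\partial_\tau\phi,\qquad\int w\,\partial_\tau r\,\d\mm=\int\rho\,\la\nabla Rw,\nabla\phi\ra\,\d\mm\quad(w\in L^2).
\end{equation}
The errors in the Hamilton--Jacobi equation and in the continuity equation are
\[
\delta:=|k|L^2\eps-\partial_\tau\psi-\frac12|\nabla\psi|^2,\qquad\sigma:=\partial_\tau r+\dive(r\nabla\psi).
\]
Here $|\delta|\leq C$, $\delta$ differs from a $W^{1,2}$ function by a constant, and $\sigma\in L^2$.

\begin{lemma}[Duality gap]\label{lem:gap}
For a.e.\ $\tau$ we have $\delta\geq0$ and
\begin{equation}\label{eq:super}
\int\big(\zeta\delta+\eps\la\nabla\zeta,\nabla\delta\ra\big)\,\d\mm\geq\frac12\int\zeta|\nabla\phi-\nabla\psi|^2\,\d\mm+\eps B_\zeta(\psi,\psi)\geq0
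\end{equation}
for all $0\leq\zeta\in W^{1,2}\cap L^1\cap L^\infty$. Furthermore,
\begin{equation}\label{eq:gap}
\iint\rho\,\delta+\iint(\rho+r)|\nabla\phi-\nabla\psi|^2+\eps\int_s^tB_r(\psi,\psi)\,\d\tau\leq C\eps .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:res} and the Hamilton--Jacobi inequality,
\[
-\int\big(\zeta\,\partial_\tau\psi+\eps\la\nabla\zeta,\nabla\partial_\tau\psi\ra\big)\,\d\mm=-\int\zeta\,\partial_\tau\phi\,\d\mm\geq\frac12\int\zeta|\nabla\phi|^2\,\d\mm .
\]
Since $\eps\Delta\psi=\psi-\phi$, the definition of $B_\zeta$ gives
\[
-\frac\eps2\int\la\nabla\zeta,\nabla|\nabla\psi|^2\ra\,\d\mm=\eps B_\zeta(\psi,\psi)+\int\zeta\big(\la\nabla\psi,\nabla\psi-\nabla\phi\ra+k\eps|\nabla\psi|^2\big)\,\d\mm .
\]
Add these two relations, and add $\int\zeta\big(|k|L^2\eps-\frac12|\nabla\psi|^2\big)\,\d\mm$ to both sides. This proves \eqref{eq:super}.

Take $\zeta=Rg$ with $0\leq g\in L^1\cap L^\infty$. By \eqref{eq:res}, the left side of \eqref{eq:super} is then $\int g\delta\,\d\mm$. Hence $\delta\geq0$, and the choice $g=\rho$ yields
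\begin{equation}\label{eq:gap1}
\frac12\int r|\nabla\phi-\nabla\psi|^2\,\d\mm+\eps B_r(\psi,\psi)\leq\int\rho\,\delta\,\d\mm .
\end{equation}

By iii) and iv) of Proposition \ref{prop:geo}, $\frac{\d}{\d\tau}\int\phi\,\d\mu_\tau=\frac12\int|\nabla\phi|^2\,\d\mu_\tau$. By iv) and the product rule, $\frac{\d}{\d\tau}\int\psi\,\d\mu_\tau=\int\big(\partial_\tau\psi+\la\nabla\psi,\nabla\phi\ra\big)\,\d\mu_\tau$. Subtracting and integrating, we get
\begin{equation}\label{eq:gap2}
\iint\rho\Big(\delta+\frac12|\nabla\phi-\nabla\psi|^2\Big)=|k|L^2\eps(t-s)+\Big[\int(\phi_\tau-\psi_\tau)\,\d\mu_\tau\Big]_{\tau=s}^{\tau=t}.
\end{equation}

It remains to bound the last term. Let $\tau\in\{s,t\}$ and $0<a\leq1$. Apply \eqref{eq:dual} to the Kantorovich pairs of $(\mu_0,\mu_\tau)$ and $(\mu_\tau,\mu_1)$, with $\HH_a\mu_\tau$ in place of $\mu_\tau$. Together with \eqref{eq:evi}, this gives
\begin{align*}
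\tau\int(\HH_a\phi_\tau-\phi_\tau)\,\d\mu_\tau&\leq\tfrac12W_2^2(\mu_0,\HH_a\mu_\tau)-\tfrac12W_2^2(\mu_0,\mu_\tau)\leq Ca,\\
-(1-\tau)\int(\HH_a\phi_\tau-\phi_\tau)\,\d\mu_\tau&\leq\tfrac12W_2^2(\HH_a\mu_\tau,\mu_1)-\tfrac12W_2^2(\mu_\tau,\mu_1)\leq Ca .
\end{align*}
So $|\int(\HH_a\phi_\tau-\phi_\tau)\,\d\mu_\tau|\leq Ca$. This also holds for $a>1$, because $\phi_\tau$ is bounded. The integral formula for $R$ now gives $|\int(\psi_\tau-\phi_\tau)\,\d\mu_\tau|\leq C\eps$, and \eqref{eq:gap} follows from \eqref{eq:gap1} and \eqref{eq:gap2}.
\end{proof}

\begin{lemma}[The errors vanish]\label{lem:errors}
As $\eps\to0$:
\begin{itemize}
\item[i)] $\sigma\to0$ weakly in $L^2((s,t)\times X)$;
\item[ii)] $\iint g\,r|\nabla\delta|\to0$ for every $0\leq g\in L^2(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $w\in\Lbs$ and $z=Rw\in\Test$. By \eqref{eq:time},
\begin{equation}\label{eq:sigma}
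\int\sigma w\,\d\mm=\int\big(\rho\la\nabla\phi,\nabla z\ra-r\la\nabla\psi,\nabla w\ra\big)\,\d\mm .
\end{equation}
This is bounded uniformly in $\tau$ and $\eps$, and it tends to $0$ by \eqref{eq:conv}. So it is enough to show that $\iint\sigma^2\leq C$.

In the definition of $B_r(\psi,z)$, insert $\eps\Delta\psi=\psi-\phi$ and $\eps\Delta z=z-w$, and apply \eqref{eq:res} with $f=\rho$ to the first term. We obtain
\[
2\eps B_r(\psi,z)=\int\Big(-\rho\la\nabla\psi,\nabla z\ra+r\la\nabla\psi,\nabla w\ra+r\la\nabla\phi-\nabla\psi,\nabla z\ra-2k\eps\,r\la\nabla\psi,\nabla z\ra\Big)\d\mm .
\]
Adding \eqref{eq:sigma} and rearranging, we find
\[
\int\sigma w\,\d\mm=\int(\rho+r)\la\nabla\phi-\nabla\psi,\nabla z\ra\,\d\mm-2\eps B_r(\psi,z)-2k\eps\int r\la\nabla\psi,\nabla z\ra\,\d\mm .
\]
By \eqref{eq:res-bound} and \eqref{eq:bochner}, $\|\nabla z\|_{L^2}^2\leq\eps^{-1}\|w\|_{L^2}^2$ and $B_r(z,z)\leq C\eps^{-2}\|w\|_{L^2}^2$. Apply the Cauchy--Schwarz inequality to each of the three terms, recalling that the form $B_r$ is nonnegative. Since $\Lbs$ is dense in $L^2$, we get
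\[
\|\sigma\|_{L^2}^2\leq C\Big(\frac1\eps\int(\rho+r)|\nabla\phi-\nabla\psi|^2\,\d\mm+B_r(\psi,\psi)+1\Big).
\]
By \eqref{eq:gap}, the integral of the right side over $(s,t)$ is bounded.

ii) Let $\lambda>0$ and $\theta=\log(1+\delta/\lambda)$, so that $\frac{\delta}{\delta+\lambda}\leq\theta\leq\frac\delta\lambda$. Take $\zeta=r/(\delta+\lambda)$ in \eqref{eq:super}, and then use \eqref{eq:res}:
\[
\eps\int r|\nabla\theta|^2\,\d\mm\leq\int\big(r\theta+\eps\la\nabla r,\nabla\theta\ra\big)\,\d\mm=\int\rho\,\theta\,\d\mm\leq\frac1\lambda\int\rho\,\delta\,\d\mm .
\]
So $\iint r|\nabla\theta|^2\leq C/\lambda$ by \eqref{eq:gap}. Since $|\nabla\delta|=(\delta+\lambda)|\nabla\theta|$, it follows that
\[
\Big(\iint g\,r|\nabla\delta|\Big)^2\leq\frac C\lambda\iint g^2r(\delta+\lambda)^2\leq\frac C\lambda\iint g^2r\delta^2+C\lambda\|g\|_{L^2}^2 .
\]
The functions $r\delta^2$ are uniformly bounded, and $\iint r\delta^2\leq C\iint\rho\,\delta+C\iint|r-\rho|\to0$. Hence $\iint g^2r\delta^2\to0$ by dominated convergence. Let $\eps\to0$ and then $\lambda\to0$.
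\end{proof}

\begin{theorem}[Second order differentiation formula]\label{th:formula}
Let $\bb\in W^{1,2}_{C,\loc}(TM)$, and let $(\mu_\tau)$ be a regular geodesic with potentials $(\phi_\tau)$. Then
\begin{equation}\label{eq:formula}
I_\bb(t)-I_\bb(s)=\int_s^t\!\!\int\nabla\bb:(\nabla\phi_\tau\otimes\nabla\phi_\tau)\,\d\mu_\tau\,\d\tau,\qquad0\leq s<t\leq1.
\end{equation}
\end{theorem}

\begin{proof}
By continuity we may assume $0<s<t<1$. Choose $0\leq\chi\in\Lbs$ equal to $1$ on an open ball which contains the supports of all $\mu_\tau$. The function $\tau\mapsto\int\chi r\,\bb(\psi)\,\d\mm$ is Lipschitz. Differentiate it by the product rule, and substitute
\[
\partial_\tau r=\sigma-\dive(r\nabla\psi),\qquad\bb(\partial_\tau\psi)=-\bb(\delta)-\tfrac12\bb(|\nabla\psi|^2).
\]
After integration in $\tau$, the result is
\begin{align*}
\Big[\int\chi r\,\bb(\psi)\,\d\mm\Big]_s^t={}&\int_s^tD_\bb(\psi;\chi r)\,\d\tau\\
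&+\iint r\,\bb(\psi)\la\nabla\chi,\nabla\psi\ra+\iint\sigma\chi\bb(\psi)-\iint\chi r\,\bb(\delta).
\end{align*}
Let $\eps\to0$, and use \eqref{eq:conv} together with the uniform bounds on $r$ and $|\nabla\psi|$. The left side tends to $I_\bb(t)-I_\bb(s)$. The first double integral tends to $0$ because $\rho\nabla\chi=0$. The second tends to $0$ by Lemma \ref{lem:errors} i), since $\chi\bb(\psi)\to\chi\bb(\phi)$ strongly in $L^2((s,t)\times X)$. The third tends to $0$ by Lemma \ref{lem:errors} ii) with $g=\chi|\bb|$. Thus
\begin{equation}\label{eq:limit}
I_\bb(t)-I_\bb(s)=\lim_{\eps\to0}\int_s^tD_\bb(\psi;\chi r)\,\d\tau .
\end{equation}
So far we have only used $\bb\in L^2_\loc(TM)$. By \eqref{eq:cov}, the integral in \eqref{eq:limit} equals $\iint\chi r\,\nabla\bb:(\nabla\psi\otimes\nabla\psi)$, which converges to the right side of \eqref{eq:formula} by dominated convergence.
\end{proof}

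\subsection{\texorpdfstring{$K$-convexity and $K$-monotonicity}{K-convexity and K-monotonicity}}\label{sec:conv}

The following two notions are those of \cite{Han}.

\begin{definition}
A function $u\in L^1_\loc$ is \emph{weakly $K$-convex} if $U(\mu)=\int u\,\d\mu$ satisfies
\[
U(\mu_t)\leq(1-t)U(\mu_0)+tU(\mu_1)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1),\qquad t\in[0,1],
\]
along every regular geodesic. A field $\bb\in L^2_\loc(TM)$ is \emph{$K$-monotone} if
\begin{equation}\label{eq:mono}
\int\bb(\varphi)\,\d\mu+\int\bb(\bar\varphi)\,\d\nu\geq KW_2^2(\mu,\nu)
\end{equation}
for all regular $\mu,\nu$, where $(\varphi,\bar\varphi)$ is a Kantorovich pair for $(\mu,\nu)$.
\end{definition}

By Proposition \ref{prop:geo} iii), inequality \eqref{eq:mono} for two points $\mu_s,\mu_t$ of a regular geodesic reads $(t-s)(I_\bb(t)-I_\bb(s))\geq K(t-s)^2W^2$. Hence $\bb$ is $K$-monotone if and only if
\begin{equation}\label{eq:I}
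t\mapsto I_\bb(t)-KtW^2\quad\text{is nondecreasing along every regular geodesic.}
\end{equation}

\begin{theorem}\label{th:A}
Let $\bb\in L^2_\loc(TM)$, and consider the properties in Theorem \ref{th:main}. If $\bb=\nabla u$, then $2)\Leftrightarrow3)$. If $\bb\in W^{1,2}_{C,\loc}(TM)$, then $1)\Leftrightarrow3)$.
\end{theorem}

\begin{proof}
\underline{$2)\Longleftrightarrow3)$}: Apply Proposition \ref{prop:geo} iv) to the truncations of $u$, multiplied by a cut-off function, and pass to the limit. This gives $U(\mu_t)-U(\mu_0)=\int_0^tI_\bb(\tau)\,\d\tau$. So \eqref{eq:I} says that $U(\mu_t)-\frac K2t^2W^2$ is convex along every regular geodesic. This is weak $K$-convexity, because subarcs of regular geodesics are regular.

\bigskip

\underline{$1)\Longrightarrow3)$}: Formula \eqref{eq:formula} and the identity $\int|\nabla\phi_\tau|^2\,\d\mu_\tau=W^2$ give \eqref{eq:I}.

\bigskip

\underline{$3)\Longrightarrow1)$}: Put $q(v)=\nabla\bb:(v\otimes v)-K|v|^2$. Consider a regular geodesic, lifted by $\pi$. The normalized restriction of $\pi$ to a Borel set $\Gamma$ of positive measure lifts another regular geodesic, with the same potentials. Applying \eqref{eq:I} and \eqref{eq:formula} to it, we get $\int_s^t\int_\Gamma q(\nabla\phi_\tau)(\gamma_\tau)\,\d\pi\,\d\tau\geq0$. As $\Gamma$, $s$ and $t$ are arbitrary,
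\begin{equation}\label{eq:q}
q(\nabla\phi_\tau)\geq0\quad\mu_\tau\text{-a.e., for a.e. }\tau .
\end{equation}

We now approximate a given gradient by velocities of short geodesics. Let $f\in\Test$, let $\mu$ be regular, and put $A=\int|\nabla f|^2\,\d\mu$. With the flow $(G_h)$ of Proposition \ref{prop:AT} ii), the measures $\mu^h=(G_h)_\sharp\mu$, $0\leq h\leq1$, are uniformly regular. By \eqref{eq:weak}, as $h\to0$,
\[
\frac{W_2^2(\mu,\mu^h)}{h^2}\leq\frac1h\int_0^h\!\!\int|\nabla f|^2\,\d\mu^a\,\d a=\frac1h\int f\,\d(\mu^h-\mu)\longrightarrow A .
\]
Let $(\nu^h_\tau)$ be the geodesic from $\mu$ to $\mu^h$, with potentials $(\phi^h_\tau)$, and put $v^h_\tau=h^{-1}\nabla\phi^h_\tau$. The measures $\nu^h_\tau$ are uniformly regular and converge to $\mu$ as $h\to0$. By Proposition \ref{prop:geo} iv) and \eqref{eq:weak},
\begin{align*}
\int_0^1\!\!\int|v^h_\tau-\nabla f|^2\,\d\nu^h_\tau\,\d\tau&=\frac{W_2^2(\mu,\mu^h)}{h^2}-\frac2h\int f\,\d(\mu^h-\mu)+\int_0^1\!\!\int|\nabla f|^2\,\d\nu^h_\tau\,\d\tau\\
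&\leq A-2A+A+o(1).
\end{align*}
On the other hand, \eqref{eq:q} gives $q(v^h_\tau)\geq0$, and therefore
\[
\omega:=\frac{q(\nabla f)^-}{1+|K|+|\nabla\bb|_{\rm HS}}\leq|v^h_\tau-\nabla f|\,\big(|v^h_\tau-\nabla f|+2|\nabla f|\big)\qquad\nu^h_\tau\text{-a.e., for a.e. }\tau .
\]
The function $\omega$ is bounded, so $\int\omega\,\d\mu=\lim_{h\to0}\int_0^1\!\int\omega\,\d\nu^h_\tau\,\d\tau=0$. As $\mu$ is arbitrary, $q(\nabla f)\geq0$ $\mm$-a.e. Finally, the finite sums $\sum_i1_{E_i}\nabla f_i$, with disjoint Borel sets $E_i$ and $f_i\in\Test$, are dense in $L^2(TM)$. This proves 1).
\end{proof}

\subsection{Equivalent characterizations by the flow}

The next theorem completes the proof of Theorem \ref{th:main}. It is independent of the second order formula.

\begin{theorem}\label{th:B}
Let $\bb\in L^2_\loc(TM)$, and let $(F_t)$ be a regular Lagrangian flow of $-\bb$. Then properties $3)$, $4)$, $5)$, $6)$ of Theorem \ref{th:main} are equivalent.
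\end{theorem}

\begin{proof}
We begin with an observation. Let $(\mu_s)$ and $(\nu_s)$ be uniformly regular solutions on $[0,T]$ with velocity $-\bb$, and put $w(s)=\frac12W_2^2(\mu_s,\nu_s)$. Fix $t\in[0,T]$ and a Kantorovich pair $(\varphi,\bar\varphi)$ for $(\mu_t,\nu_t)$, and put
\[
\ell(s)=\int\varphi\,\d\mu_s+\int\bar\varphi\,\d\nu_s .
\]
By \eqref{eq:weak} and the continuity equation, $w$ is continuous and $\ell$ is $C^1$. Using also \eqref{eq:dual}, we have
\begin{equation}\label{eq:touch}
\ell\leq w,\qquad\ell(t)=w(t),\qquad\ell'(t)=-\int\bb(\varphi)\,\d\mu_t-\int\bb(\bar\varphi)\,\d\nu_t .
\end{equation}
In particular, \eqref{eq:mono} for $(\mu_t,\nu_t)$ is the inequality $\ell'(t)\leq-2K\ell(t)$.

We also use the following weak form of 5):
\begin{itemize}
\item[$5')$] For each $t>0$, the map $F_t$ is $e^{-Kt}$-Lipschitz on a set of full measure.
\end{itemize}

\underline{$3)\Longrightarrow4)$}: Suppose first that the solutions are uniformly regular on $[0,T]$. By \eqref{eq:touch}, at every $t\in(0,T]$,
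\[
\limsup_{s\uparrow t}\frac{e^{2Kt}w(t)-e^{2Ks}w(s)}{t-s}\leq e^{2Kt}\big(\ell'(t)+2K\ell(t)\big)\leq0 .
\]
So the continuous function $e^{2Kt}w(t)$ is nonincreasing, which is 4).

For general solutions, take the measures $\eta$ of Proposition \ref{prop:AT} i), restrict them to the curves which stay in a ball $B_n(x_0)$, and normalize. The marginals $\mu^n_t$, $\nu^n_t$ are uniformly regular solutions on $[0,T]$. We have $\mu^n_t\leq c_n\mu_t$ with $c_n\to1$, so $W_2(\mu^n_t,\mu_t)\to0$, and the same holds for $\nu^n_t$. The estimate passes to the limit.

\bigskip

\underline{$4)\Longrightarrow5')$}: Fix $t$, and let $S\subset X\times X$ be the support of $({\rm id},F_t)_\sharp\mm$. Then $(x,F_t(x))\in S$ for $\mm$-a.e.\ $x$. Let $(x,x'),(y,y')\in S$ and $a>0$. The set $B_a(x)\cap F_t^{-1}(B_a(x'))$ has finite positive measure. For each $n$, remove from it a fraction less than $2^{-n-1}$ of its measure, so that the remaining trajectories are uniformly bounded on $[0,n]$. Let $\mu$ be the normalized restriction of $\mm$ to the set that is left. Then $s\mapsto(F_s)_\sharp\mu$ is a solution of the continuity equation. Construct $\nu$ from $(y,y')$ in the same way. By 4),
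\[
\d(x',y')-2a\leq W_2\big((F_t)_\sharp\mu,(F_t)_\sharp\nu\big)\leq e^{-Kt}W_2(\mu,\nu)\leq e^{-Kt}\big(\d(x,y)+2a\big).
\]
Let $a\to0$.

\bigskip

\underline{$5')\Longrightarrow5)$}: There is a set $X_0$ of full measure on which the Lipschitz estimate holds for all rational $t$. By continuity of the trajectories, it holds on $X_0$ for all $t$. Thus $x\mapsto F_\cdot(x)$ is Lipschitz from the dense set $X_0$ to the complete space $C([0,T],X)$, for every $T$. Its unique continuous extension is the required representative.

\bigskip

\underline{$5)\Longrightarrow3)$}: Let $\mu,\nu$ be regular. By 5), the solutions $\mu_s=(F_s)_\sharp\mu$ and $\nu_s=(F_s)_\sharp\nu$ are uniformly regular on $[0,1]$. Pushing an optimal plan forward by $F_s\times F_s$ gives $w(s)\leq e^{-2Ks}w(0)$. By \eqref{eq:touch} with $t=0$, we have $\ell(s)\leq e^{-2Ks}\ell(0)$. Hence $\ell'(0)\leq-2K\ell(0)$, which is \eqref{eq:mono}.

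\bigskip

\underline{$5)\Longrightarrow6)$}: Choose Lipschitz functions $f_n$ such that $f_n\to f$ in $L^2$ and the local Lipschitz constants $\lip(f_n)$ converge to $|\nabla f|$ in $L^2$. Since $(F_t)_\sharp\mm\leq C\mm$, both convergences are preserved by composition with $F_t$. Moreover $\lip(f_n\circ F_t)\leq e^{-Kt}\lip(f_n)\circ F_t$. The lower semicontinuity of weak gradients gives 6).

\bigskip

\underline{$6)\Longrightarrow5')$}: Let $\{z_i\}$ be a countable dense set, and put $f_{ij}=(j-\d(z_i,\cdot))^+$ for $j\in\mathbb N$. By 6) and the Sobolev-to-Lipschitz property, all the functions $f_{ij}\circ F_t$ are $e^{-Kt}$-Lipschitz outside one null set. We conclude because $\d(x',y')=\sup_{i,j}|f_{ij}(x')-f_{ij}(y')|$ for all $x',y'\in X$.
\end{proof}

\section{An application}\label{sec:app}

Identity \eqref{eq:limit} involves no derivative of $\bb$. It therefore also applies when the lower bound on $\nabla\bb$ is known only in the sense of distributions.

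\begin{corollary}
Let $\bb\in L^2_\loc(TM)$, and assume that
\[
D_\bb(f;h)\geq K\int h|\nabla f|^2\,\d\mm\qquad\text{for all }f\in\Test\text{ and }0\leq h\in\Lbs .
\]
Then $\bb$ is $K$-monotone. If $\bb=\nabla u$, then $u$ is weakly $K$-convex.
\end{corollary}

\begin{proof}
By \eqref{eq:limit} and \eqref{eq:conv}, for $0<s<t<1$,
\[
I_\bb(t)-I_\bb(s)\geq K\lim_{\eps\to0}\iint\chi r|\nabla\psi|^2=K(t-s)W^2 .
\]
By continuity this gives \eqref{eq:I}. The second assertion follows from Theorem \ref{th:A}.
\end{proof}

\begin{remark}
For $\bb=\nabla u$, the quantity $D_\bb$ is the distributional Hessian of $u$. The passage from a bound on it to convexity is discussed in \cite[Section 2]{BG}. For bounded Lipschitz functions on ${\rm RCD}(k,N)$ spaces with $N<\infty$, it is proved in \cite{OAI} by a change of measure. That paper also treats variable bounds and every individual geodesic of $X$, which we do not consider here.
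\end{remark}

\begin{thebibliography}{99}

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{AGS-G} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGS-C} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).

\bibitem{AGS-M} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{AGS-B} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).

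\bibitem{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).

\bibitem{BG} C. Brena and N. Gigli, \emph{Fine representation of Hessian of convex functions and Ricci tensor on RCD spaces}, Potential Anal. (2024), arXiv:2310.07536.

\bibitem{Br} Y. Brenier, \emph{Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{G-S} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{G-N} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{GH} N. Gigli and B.-X. Han, \emph{The continuity equation on metric measure spaces}, Calc. Var. Partial Differential Equations 53 (2015).

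\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada and S. Ohta, \emph{Rigidity for the spectral gap on ${\rm RCD}(K,\infty)$-spaces}, Amer. J. Math. 142 (2020).

\bibitem{GRS} N. Gigli, T. Rajala and K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016).

\bibitem{GT} N. Gigli and L. Tamanini, \emph{Second order differentiation formula on ${\rm RCD}^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Han} B.-X. Han, \emph{Characterizations of monotonicity of vector fields on metric measure spaces}, Calc. Var. Partial Differential Equations 57 (2018), arXiv:1710.07953.

\bibitem{K-O} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015).

\bibitem{OAI} OpenAI, \emph{Weak Hessian bounds along every geodesic in RCD spaces}, preprint, September 2026, \texttt{github.com/openai/math}.

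\bibitem{RS} T. Rajala and K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong ${\rm CD}(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem{San} F. Santambrogio, \emph{Regularity via duality in calculus of variations and degenerate elliptic PDEs}, J. Math. Anal. Appl. 457 (2018).

\bibitem{Sav} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{S-G} K.-T. Sturm, \emph{Gradient flows for semiconvex functions on metric measure spaces: existence, uniqueness, and Lipschitz continuity}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{V-O} C. Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\end{thebibliography}
\end{document}
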